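\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[square,numbers,sort&compress]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\M}{{\cal M}}
\newcommand{\PP}{{\cal P}}
\newcommand{\CC}{\mathbb{C}}

\title{Poisson Brackets for the Scaling Reductions of\\ All Coupled KdV Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the scaling reduction of the $t_n$ flow of the $N$ component coupled KdV hierarchy, for all $n,N\geq 1$. We construct $N+1$ compatible polynomial Poisson brackets, extending those found by Fordy for $n=2$ and $N\leq 2$. When $N\geq 3$, no nonzero combination of them is preserved by the flow. We find a further polynomial bracket which is preserved, and in which Casimirs of the stationary system become conjugate variables. The reduction is then a non-autonomous Hamiltonian system with $n+\lfloor (N-1)/2\rfloor$ degrees of freedom, rather than $n$. We determine all of its algebraic first integrals and deduce that this number is minimal. For $N\geq 3$ the reduction has movable branch points.
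\end{abstract}

\section{Introduction}

The Hamiltonian theory of stationary KdV flows goes back to Bogoyavlenskii and Novikov \cite{BN}. It has since been extended to the {\em coupled KdV (cKdV)} hierarchies of Antonowicz and Fordy \cite{AF87,AF89}, whose spectral problem is
\be\label{Schrod}
\psi_{xx}+u\,\psi=0,\qquad u=-\la^N+\sum_{i=0}^{N-1}u_i\la^i .
\ee
The stationary $t_n$ flow is an integrable system with $n$ degrees of freedom and $N$ constant parameters. On the extended space, of dimension $2n+N$, it has $N+1$ compatible Poisson brackets \cite{FH23,FH24,SBM}.

In \cite{F24}, Fordy replaced time translation by the {\em scaling symmetry}. For $n=2$ and $N=1,2$ he showed that all $N+1$ brackets survive, as brackets for each fixed value of the similarity variable $z$. One of them gives a canonical system with two degrees of freedom and $N$ parameters. He suggested that the calculation should carry over to larger $N$.

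Much is known when $N\leq 2$. The reductions are then related to the second and fourth Painlev\'e hierarchies \cite{H98,H01,CJP,GJP}, whose Hamiltonian structure is studied in \cite{MM,MAL}. Chiba \cite{Chiba} obtains Painlev\'e systems from multi-Poisson ones by identifying a Casimir with the independent variable. B{\l}aszak and coworkers \cite{BDM,B22} deform St\"ackel systems with $n$ degrees of freedom and spectral curves of degree at most $2n+2$, which corresponds to $N\leq2$. In the general theory of isomonodromic deformations \cite{BHH,Al}, the exponents at an irregular singular point are independent variables. When $N\geq 3$, some of these exponents are {\em unknown functions} of $z$, and I know of no earlier treatment of the Poisson structure in this case.

In this paper $n,N\geq 1$ are arbitrary, all variables are complex, and
\be\label{Kg}
K=2n+N,\qquad g=n+\left\lfloor \tfrac{N-1}{2}\right\rfloor .
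\ee
The reduction is a system of order $K$, for which we prove the following.
\begin{enumerate}
\item It has $N+1$ compatible polynomial Poisson brackets, in the sense of \cite{F24} (Theorem \ref{thm:multi}).
\item It is Hamiltonian for an explicit polynomial bracket $\Pi$ of rank $2g$, which is preserved by the flow (Theorem \ref{thm:inv}). For $N\geq 3$ this is not a combination of the previous brackets.
\item Its algebraic first integrals are just the functions of the $K-2g$ Casimirs of $\Pi$ (Theorem \ref{thm:int}). Hence no algebraic change of variables gives a canonical form with fewer than $g$ degrees of freedom.
\item For $N\geq 3$ it does not have the Painlev\'e property (Proposition \ref{prop:branch}).
\end{enumerate}
Thus the multi-Hamiltonian structure of \cite{F24} extends to every flow of every cKdV hierarchy, whilst the canonical form with $n$ degrees of freedom exists only for $N\leq 2$.

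Section \ref{sec:red} writes the reduction as a polynomial vector field, and Section \ref{sec:PB} constructs the brackets. Section \ref{sec:int} deals with first integrals and singularities. In Section \ref{sec:n=2} we set $n=2$, recover the formulae of \cite{F24} and present the first new case, $N=3$.

\section{The cKdV Hierarchy}\label{sec:red}

We write $D=\la\pa_\la$, and $[\,\cdot\,]_+$ for the polynomial part of a series at $\la=\infty$. Let
\[
J^u=\pa_x^3+4u\pa_x+2u_x,\qquad {\cal Q}_u(F)=\tfrac14F_x^2-\tfrac12FF_{xx}-uF^2 .
\]
The equation ${\cal Q}_u(G)=\la^N$ recursively determines a series $G=1+\sum_{k\geq1}G_k\la^{-k}$, whose coefficients are differential polynomials in the $u_i$. The flows of the hierarchy are \cite{AF87,AF89}
\be\label{flow}
u_{t_n}=J^uG^{(n)},\qquad G^{(n)}=[\la^nG]_+ .
\ee

\subsection{Reduction Through Scaling Symmetry}

Equation (\ref{flow}) is homogeneous when $\la,\,u_i,\,\pa_x,\,\pa_{t_n}$ have weights $1,\,N-i,\,N/2,\,K/2$. With $\ep=1/K$, the invariant solutions are
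\[
u_i=t_n^{-2(N-i)\ep}\,w_i(z),\qquad z=x\,t_n^{-N\ep}.
\]
Putting $w=-\la^N+\sum_{i<N} w_i\la^i$, we find $J^wG^{(n)}=-\ep\,(Nzw_z+2Nw-2Dw)$, where all derivatives are now with respect to $z$. Since $J^wz=4w+2zw_z$, this is
\be\label{red}
J^wB=2\ep\,Dw,\qquad\mbox{where}\quad B=G^{(n)}+\tfrac12N\ep z .
\ee
Rescaling $z$ and the $w_i$ gives $\ep$ any other nonzero value, so from now on $\ep$ is an arbitrary nonzero constant.

\subsection{The Phase Space}

We use the polynomials of Jacobi and Mumford \cite{Mum}. Let $\M$ be the set of triples $(A,B,C)$, with
\[
A=\sum_{k=1}^na_k\la^{n-k},\qquad B=\la^n+\sum_{k=1}^nb_k\la^{n-k},
\]
and $C$ monic of degree $n+N$, for which $R=A^2+BC$ has the form
\be\label{R}
R=\la^K+\sum_{j=0}^{n+N}R_j\la^j .
\ee
The formula $C=[(R-A^2)/B]_+$ only involves the $R_j$ with $j\geq n$. Hence $\M\cong\CC^{K+1}$, with global coordinates $a_k,\,b_k,\,R_n,\dots,R_{n+N}$, and $R_0,\dots,R_{n-1}$ are polynomials in these.

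Let $U=[C/B]_+$, which is monic of degree $N$, and define two vector fields by
\be\label{X0Y}
X_0(A,B,C)=(C-UB,\,-2A,\,2UA),\qquad Y(A,B,C)=(0,\,0,\,DU).
\ee
We have $X_0R=0$ and $YR=B\,DU$, so both are tangent to $\M$. We write
\be\label{phi}
\phi_j=YR_j,\qquad\mbox{noting that}\quad \phi_0=0,\quad\phi_{n+N}=N,
\ee
and we regard $z=R_{n+N}/(N\ep)$ as a function on $\M$. Its level sets are denoted by $\M_z$.

\begin{prop}\label{prop:X}
The solutions of (\ref{red}) correspond, through $w=-U$, to the integral curves of $X=X_0+\ep Y$, parametrised by $z$.
\end{prop}

\begin{proof}
By (\ref{phi}), $Xz=1$. The equations for $B$ and $A$ say that $A=-\frac12B_z$ and $C=UB-\frac12B_{zz}$, so that $R={\cal Q}_w(B)$. The equation for $C$ then becomes $J^wB=2\ep Dw$. For $1\leq k\leq n$, the coefficient of $\la^{K-k}$ in ${\cal Q}_w(B)$ is $2b_k$ plus an expression in $w,b_1,\dots,b_{k-1}$, which is the same expression as in the recursion for $G_k$. Therefore ${\cal Q}_w(B)$ has the form (\ref{R}), with $R_{n+N}=N\ep z$, if and only if $B=G^{(n)}+\frac12N\ep z$.
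\end{proof}

The field $X_0$ is the stationary flow, whilst $X$ is the compatibility condition of
\be\label{Lax}
\Psi_z=\begin{pmatrix}0&1\\U&0\end{pmatrix}\Psi,\qquad \ep\la\Psi_\la=\begin{pmatrix}A&B\\C&-A\end{pmatrix}\Psi .
\ee
We grade the polynomials on $\M$ by the positive weights
\be\label{wt}
{\rm wt}\,b_k=k,\qquad {\rm wt}\,a_k=k+\tfrac N2,\qquad {\rm wt}\,R_j=K-j .
\ee
Then $X_0$ {\em raises} weight by $N/2$ and $Y$ {\em lowers} it by $n$.

\section{The Poisson Brackets}\label{sec:PB}

For a bracket $\pi$, we denote the vector field $F\mapsto\{F,H\}$ by $\pi\nabla H$.

\subsection{The Stationary Case}

The brackets of this subsection are known (see \cite{Van,SBM,FH24}). We derive them in the form that we need. Let $q_1,\dots,q_n$ be the zeros of $B$, assumed distinct, and put
\[
y_i=A(q_i),\qquad L_i(\la)=\frac{B(\la)}{(\la-q_i)B_\la(q_i)},\qquad\mbox{so that}\quad y_i^2=R(q_i).
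\]
Let $\rho(\la)$ be a nonzero polynomial of degree at most $N$. A linear form $\sum_j\ell_jR_j$ is called a {\em $\rho$-Casimir} if it is unchanged when $R$ is shifted by $\rho f$, for any polynomial $f$ of degree less than $n$. These forms make up a space of dimension $N+1$, which contains $z$. Where all $\rho(q_i)\neq0$, a basis of this space and the $q_i,y_i$ are local coordinates, since the relations $R(q_i)=y_i^2$ fix the rest of $R$. In these coordinates we define the Poisson tensor
\be\label{pirho}
\pi_\rho=\sum_{i=1}^n\rho(q_i)\,\pa_{q_i}\wedge\pa_{y_i},\qquad\mbox{and write}\quad \pi_r=\pi_{\la^r},\quad 0\leq r\leq N .
\ee

\begin{lemma}\label{lem:stat}
The tensor $\pi_\rho$ is polynomial on $\M$ and linear in $\rho$, and the $R_j$ are in involution. There are commuting polynomial vector fields $X_0,\dots,X_{n-1}$, independent of $\rho$ and starting with the field $X_0$ of (\ref{X0Y}), such that
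\be\label{ladder}
\pi_\rho\nabla R(\la)=\rho(\la)\sum_{k=0}^{n-1}\la^{n-1-k}X_k .
\ee
\end{lemma}

\begin{proof}
Differentiating $R(q_k)=y_k^2$, with the $\rho$-Casimirs fixed, gives
\[
\pa_{y_i}R=2y_i\,\frac{\rho L_i}{\rho(q_i)},\qquad \pa_{q_i}R=-R_\la(q_i)\,\frac{\rho L_i}{\rho(q_i)} .
\]
Hence $\{R(\la),R(\mu)\}=0$ and
\be\label{qyR}
\{q_i,R(\la)\}=2y_i\,\rho(\la)L_i(\la),\qquad \{y_i,R(\la)\}=R_\la(q_i)\,\rho(\la)L_i(\la).
\ee
For a polynomial $f$, with remainder $\bar f$ modulo $B$, define
\[
\langle f\rangle=\sum_if(q_i)B_\la(q_i)L_i(\la)L_i(\mu)=\frac{B(\la)\bar f(\mu)-\bar f(\la)B(\mu)}{\la-\mu}.
\]
We have $\pa_{q_i}B=-B_\la(q_i)L_i$, $\pa_{y_i}A=L_i$ and $\pa_{q_i}A=-A_\la(q_i)L_i$. Also $R_\la-2AA_\la=B_\la C$ at $\la=q_i$. It follows that $\{A(\la),A(\mu)\}=\{B(\la),B(\mu)\}=0$ and
\be\label{ABR}
\begin{gathered}
\{B(\mu),A(\la)\}=-\langle\rho\rangle,\qquad \{B(\mu),R(\la)\}=-2\rho(\la)\langle A\rangle,\\
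\{A(\mu),R(\la)\}=\rho(\la)\langle C\rangle .
\end{gathered}
\ee
These are polynomial in the global coordinates and linear in $\rho$, and they give (\ref{ladder}). The coefficient of $\la^{n-1}$ in $\langle f\rangle$ is $\bar f(\mu)$, and $\bar C=C-UB$, which identifies $X_0$. The $X_k$ commute because their Hamiltonians are in involution.
\end{proof}

\subsection{The Non-autonomous Case}

Since $Y$ lowers weight, the series $\exp(\ep zY)$ terminates on every polynomial. The flow of $\ep Y$ is therefore a {\em polynomial} isomorphism
\[
\Phi_z:\M_0\to\M_z,\qquad F\circ\Phi_z=\sum_{k\geq0}\frac{(\ep z)^k}{k!}\,Y^kF\,\Big|_{\M_0}.
\]
We use it to identify each $\M_z$ with $\M_0\cong\CC^K$, writing a solution as $\Phi_z(\eta(z))$. As $z$ is a Casimir of every $\pi_r$, we can define
\be\label{Prhj}
\PP_r=\Phi_z^*\pi_r\quad(0\leq r\leq N),\qquad h_j=R_j\circ\Phi_z\quad(0\leq j<n+N).
\ee

\begin{theorem}\label{thm:multi}
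The $\PP_r$ and $h_j$ are polynomial in $\eta$ and $z$. For each $z$, the $\PP_r$ are $N+1$ linearly independent, compatible Poisson brackets of generic rank $2n$. The $h_j$ are functionally independent and in involution for all of them. The $N$ functions $h_j$ with $j<r$ or $j\geq n+r$ are Casimirs of $\PP_r$. The reduction (\ref{red}) takes the form
\be\label{multi}
\eta_z=\PP_0\nabla h_{n-1}=\PP_1\nabla h_n=\cdots=\PP_N\nabla h_{n+N-1}.
\ee
More generally, the $n$ vector fields $\PP_r\nabla h_{n+r-1-k}$, $0\leq k<n$, are independent of $r$ and commute for each $z$.
\end{theorem}

\begin{proof}
We have $\frac{d}{dz}\Phi_z(\eta)=\ep Y+\Phi_{z*}\eta_z$, so Proposition \ref{prop:X} gives $\eta_z=\Phi_z^*X_0$. By Lemma \ref{lem:stat}, any nontrivial linear combination of the $\pi_r$ is some $\pi_\rho$, which is Poisson and of generic rank $2n$. By (\ref{ladder}), $\pi_r\nabla R_j=X_{n+r-1-j}$ when $r\leq j<n+r$, and $\pi_r\nabla R_j=0$ otherwise. The $R_j$ are independent, since every $R$ of the form (\ref{R}) is attained by choosing distinct $q_i$ and putting $y_i=\sqrt{R(q_i)}$. All of these properties are preserved under pull back by $\Phi_z$.
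\end{proof}

\subsection{The Invariant Bracket}

As in \cite{F24}, the brackets (\ref{Prhj}) and their Casimirs may depend upon $z$. Equation (\ref{multi}) therefore does not imply that the flow preserves them. To find a bracket which is preserved, we expand
\be\label{Tsigma}
\sqrt R=\la^{K/2}+\sum_{s\leq N/2}T_s\la^s,\qquad S=\frac{\sqrt R}{B}=\sum_{s\leq N/2}\sigma_s\la^s,
\ee
where $s\in\frac N2+\mathbb Z$. The $T_s$ and $\sigma_s$ are polynomials on $\M$, with $\sigma_{N/2}=1$ and $T_{N/2}=\frac12N\ep z$. When $N$ is odd, we put $T_0=0$.

For $|s|\leq N/2$, the function $2T_s-R_{K/2+s}$ only depends upon the $R_j$ with $j>K/2+s$. We can thus replace the Casimirs $R_{n+1},\dots,R_{n+N}$ of $\pi_1$ by the $T_s$, to obtain local coordinates
\be\label{coords}
q_i,\qquad p_i=y_i/q_i,\qquad R_0,\qquad T_s\quad(s\in\tfrac N2+\mathbb Z,\;\,|s|<\tfrac N2),\qquad z .
\ee

\begin{theorem}\label{thm:inv}
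Let $\Pi$ be the bracket whose only nonzero entries, in the coordinates (\ref{coords}), are given by
\be\label{Pi}
\{q_i,p_i\}=1,\qquad \{T_s,T_{-s}\}=-\tfrac12\,\ep s\quad(0<s<\tfrac N2).
\ee
Then $\Pi$ is a polynomial Poisson bracket on $\M$, of generic rank $2g$. Its Casimirs are $z$, $R_0$ and (for even $N$) $T_0$. In these coordinates,
\be\label{XPi}
X=\pa_z+\Pi\nabla H,\qquad\mbox{with}\quad H=2T_{-N/2}.
\ee
Hence (\ref{red}) is a non-autonomous Hamiltonian system with $g$ degrees of freedom, and its flow preserves $\Pi$.
\end{theorem}

\begin{proof}
The Jacobi identity, the rank and the Casimirs are clear from (\ref{Pi}). For $|s|<N/2$, let $Y_s=\pa/\pa T_s$, so that
\be\label{Pi2}
\Pi=\pi_1-\frac\ep2\sum_{0<s<N/2}s\,Y_s\wedge Y_{-s}.
\ee
The field $Y_s$ fixes $A$ and $B$, so $Y_sR=B\,Y_sC$. It also fixes $R_0$, so the polynomial $Y_sC$ has no constant term. Now
\[
Y_s\sqrt R=\la^s+\tfrac12(Y_sH)\,\la^{-N/2}+O(\la^{-N/2-1}),
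\]
and therefore
\[
Y_sC=2S\,Y_s\sqrt R=2\la^sS+Y_sH+O(\la^{-1}).
\]
Comparing the positive powers of $\la$, and then the constant terms, gives
\be\label{Ys}
Y_sC=2\left([\la^sS]_+-\sigma_{-s}\right),\qquad Y_sH=-2\sigma_{-s}.
\ee
The first formula shows that $Y_s$, and hence $\Pi$, is polynomial.

Next, $S^2=C/B+A^2/B^2=U+O(\la^{-1})$, so
\[
Y\sqrt R=\frac{B\,DU}{2\sqrt R}=\frac{DU}{2S}=DS+O(\la^{-N/2-1}).
\]
Thus $YT_s=s\,\sigma_s$ for $|s|\leq N/2$. Since $Y$ fixes $q_i$, $p_i$ and $R_0$, the second formula of (\ref{Ys}) gives
\be\label{Yform}
\ep Y=\pa_z+\ep\sum_{|s|<N/2}s\,\sigma_sY_s=\pa_z-\frac\ep2\sum_{|s|<N/2}s\,(Y_{-s}H)\,Y_s .
\ee
Finally, $H-R_n$ is a Casimir of $\pi_1$, so $X_0=\pi_1\nabla H$. Adding this to (\ref{Yform}) and using (\ref{Pi2}) gives (\ref{XPi}).
\end{proof}

\begin{rem}\label{rem:N<3}
For $N\leq2$ the sums in (\ref{Pi2}) and (\ref{Yform}) vanish, so $\Pi=\pi_1$ and $\ep Y=\pa_z$. The map $\Phi_z$ then just replaces one Casimir by a multiple of $z$, which is the mechanism of \cite{Chiba,F24}. In isomonodromy theory, $T_s$ and $T_{-s}$ ($s>0$) play the roles of a time and its Hamiltonian \cite{BHH}. The new feature for $N\geq3$ is that $g-n$ of these pairs are dependent variables.
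\end{rem}

\begin{rem}
If $\nu^2=R_0$, then $\theta=(\nu-A(0))/B(0)$ satisfies $w_0=-\theta_z-\theta^2$, by (\ref{X0Y}). This is the first Miura map of \cite{AF89}. All of the above brackets lift to the double cover $\nu^2=R_0\neq0$, on which $\theta$ is a rational function.
\end{rem}

\section{First Integrals and Singularities}\label{sec:int}

We now show that the extra degrees of freedom cannot be removed. The method is to treat $X$ as a perturbation of $X_0$. For the classical Painlev\'e equations, a perturbation argument with elliptic integrals was used by \.Zo{\l}\c{a}dek and Filipuk \cite{ZF} to exclude algebraic first integrals.

\subsection{The Level Sets of the Stationary Flow}

Fix a polynomial $R$ of the form (\ref{R}), with distinct zeros. Let $\Gamma$ be the affine curve $y^2=R(\la)$, and let $\bar\Gamma$ be its smooth completion, which has genus $g\geq n$. Put $\omega_k=\la^kd\la/y$. We use three classical facts.
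\begin{itemize}
\item The forms $\omega_0,\dots,\omega_{g-1}$ are holomorphic on $\bar\Gamma$.
\item The forms $\omega_0,\dots,\omega_{K-2}$ are linearly independent modulo differentials of rational functions.
\item Since $n\leq g$, the Abel map from $\Sigma={\rm Sym}^n\bar\Gamma$ to the Jacobian is birational onto its image.
\end{itemize}
The points $(q_i,y_i)$ identify the part of the level set of $R$ on which the $q_i$ are distinct with a Zariski open subset of $\Sigma$. A polynomial on $\M$ thus restricts to a rational function on $\Sigma$. We denote the ring of these restrictions by ${\cal A}_R$.

Define
\[
d\tau_k=\sum_i\frac{q_i^k\,dq_i}{y_i},\qquad V_d=\sum_i\frac{q_i^{\,n-1+d}}{B_\la(q_i)} .
\]
For $d\geq0$, $V_d$ is the complete symmetric polynomial of degree $d$ in the $q_i$, whilst $V_d=0$ for $1-n\leq d<0$. By (\ref{ladder}) and (\ref{qyR}), $d\tau_k(X_l)$ is twice the coefficient of $\la^{n-1-l}$ in the remainder of $\la^k$ modulo $B$. In particular it belongs to ${\cal A}_R$, and
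\be\label{dtau}
d\tau_k(X_l)=2\,\delta_{k+l,\,n-1}\quad(0\leq k<n),\qquad d\tau_{n-1+d}(X_0)=2V_d .
\ee

\begin{lemma}\label{lem:fibre}
(a) If $F\in{\cal A}_R$ and $X_0F=0$, then $F$ is constant.

(b) The functions $V_0,\dots,V_{n+N-1}$ are linearly independent modulo $X_0{\cal A}_R$.
\end{lemma}

\begin{proof}
(a) Since $A=\sum y_iL_i$, the function $F$ can only have poles where some $q_i=\infty$ or some $q_i=q_j$. The interpolating polynomial $A$ is regular at a generic point of the diagonal $(q_i,y_i)=(q_j,y_j)$. This leaves the divisors at infinity, and the divisor $\Delta$ on which $(q_i,y_i)=(q_j,-y_j)$ for some $i\neq j$.

Consider a generic point of a divisor at infinity, and let $t$ be a local parameter for the point of $\bar\Gamma$ which is near infinity. The forms $d\tau_0,\dots,d\tau_{n-2}$ are holomorphic there. Their determinant with respect to the $n-1$ finite points is a nonzero multiple of a Vandermonde determinant. Hence $\tau_0,\dots,\tau_{n-2},t$ are local coordinates. By (\ref{dtau}), $X_0$ is a multiple of $\pa_t$, so $F$ is independent of $t$ and has no pole along $t=0$.

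If $n=1$, this completes the proof. If $n\geq2$, the Abel map induces a birational morphism from $\Sigma$ to the normalisation $\Sigma'$ of its image. All divisors $(q,y)+(q,-y)$ are linearly equivalent, so $\Delta$ is contracted to a set of dimension $n-2$. Therefore $F$ has no polar divisor on the normal projective variety $\Sigma'$, and is constant.

(b) Suppose that $\sum_dc_dV_d=X_0F$, with $F\in{\cal A}_R$. The closed form
\[
\vartheta=\tfrac12\sum_dc_d\,d\tau_{n-1+d}-dF
\]
satisfies $\vartheta(X_0)=0$. Since $[X_0,X_l]=0$, each $\vartheta(X_l)\in{\cal A}_R$ is annihilated by $X_0$, and so is constant by (a). By (\ref{dtau}), $\vartheta=\sum_{k\leq n-2}e_k\,d\tau_k$, with constants $e_k$. Now fix all but one of the $n$ points. We find that
\[
\tfrac12\sum_dc_d\,\omega_{n-1+d}-\sum_{k\leq n-2}e_k\,\omega_k
\]
is the differential of a rational function on $\Gamma$. Since $n-1+d\leq K-2$, every $c_d$ is zero.
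\end{proof}

\begin{lemma}\label{lem:avg}
Let $f_0,\dots,f_{n+N}$ be constants for which $\sum_jf_j\phi_j\in X_0{\cal A}_R$. Then $\sum_jf_j\,dR_j$ is a linear combination of $dR_0$ and $dT_0$, evaluated at $R$.
\end{lemma}

\begin{proof}
Let $\chi=A/B$. From (\ref{X0Y}), $X_0B=-2\chi B$ and $X_0\chi=R/B^2+\chi^2-U$. Hence
\[
BU_\la=B\left(R/B^2\right)_\la-X_0(B\chi_\la).
\]
We have $-B\chi_\la=E+\sum_iy_i/(\la-q_i)$, where $E=[AB_\la/B]_+-A_\la$ has coefficients in ${\cal A}_R$. We also have
\[
B\left(\frac{R}{B^2}\right)_{\!\la}=\sum_i\frac1{B_\la(q_i)}\left(\frac{R_\la(\la)}{\la-q_i}-\frac{2R(\la)}{(\la-q_i)^2}\right),
\]
whilst (\ref{qyR}) gives $X_0q_i=2y_i/B_\la(q_i)$ and $X_0y_i=R_\la(q_i)/B_\la(q_i)$. Combining these,
\be\label{BU}
BU_\la=X_0E+\sum_i\frac{W(\la,q_i)}{B_\la(q_i)} .
\ee
Here $W$ is the classical polynomial of Weierstrass,
\[
W(\la,\mu)=\frac{R_\la(\la)+R_\la(\mu)}{\la-\mu}-2\,\frac{R(\la)-R(\mu)}{(\la-\mu)^2}=\sum_mR_m\!\sum_{k+l=m-2}\!(k-l)\,\la^k\mu^l ,
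\]
with $R_m$ denoting any coefficient of $R$, including $R_K=1$. For $1\leq j\leq n+N$, the coefficient of $\la^{j-1}$ in (\ref{BU}) gives
\be\label{tri}
\phi_j\equiv(2j-K)\,V_{n+N-j}+\sum_{m=n+j}^{K-1}(2j-m)\,R_mV_{m-n-j}\pmod{X_0{\cal A}_R}.
\ee
This system is triangular, and a diagonal entry only vanishes when $j=K/2$. By Lemma \ref{lem:fibre}(b), the vectors $(f_0,\dots,f_{n+N})$ in question form a space of dimension at most $1$ for odd $N$, and at most $2$ for even $N$. This space contains $dR_0$ and $dT_0$, since $YR_0=YT_0=0$, and so is spanned by them.
\end{proof}

\subsection{The Algebraic First Integrals}

\begin{theorem}\label{thm:int}
Let $F\neq0$ and $\Lambda$ be polynomials on $\M$, with $XF=\Lambda F$. Then $F\in\CC[R_0,T_0]$. Consequently, every first integral of (\ref{red}) which is algebraic in $z$, the $w_i$ and their derivatives is an algebraic function of $R_0$ (for odd $N$), or of $R_0$ and $T_0$ (for even $N$).
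\end{theorem}

\begin{proof}
{\em The ring $\CC[R_0,T_0]$.} We have $A(0)=a_n$ and $B(0)=b_n$. By triangular changes of global coordinates, we can replace $R_n$ by $C(0)$ and, for even $N$, $R_{K/2}$ by $T_0$. Let $\cal G$ be the group generated by the rotations $SO(3,\CC)$ of the quadratic form $R_0=A(0)^2+B(0)C(0)$ and by the translations of all remaining coordinates except $T_0$. Its ring of invariants is $\CC[R_0,T_0]$. Since $\cal G$ is connected and has no nontrivial characters, we see that:
\begin{itemize}
\item[(i)] a polynomial whose differential lies in the span of $dR_0$ and $dT_0$, at generic points, belongs to $\CC[R_0,T_0]$;
\item[(ii)] every factor of a nonzero element of $\CC[R_0,T_0]$ belongs to $\CC[R_0,T_0]$.
\end{itemize}

{\em The case $\Lambda=0$.} Let $F_1$ be the component of $F$ of highest weight, and let $F_2$ be the component whose weight is lower by $K/2$. From $XF=0$ we obtain
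\[
X_0F_1=0,\qquad \ep\,YF_1=-X_0F_2 .
\]
A generic $R$ has distinct zeros, so Lemma \ref{lem:fibre}(a) shows that $F_1=f(R_0,\dots,R_{n+N})$, for some rational $f$. The second equation then says that $\sum_j(\pa f/\pa R_j)\,\phi_j\in X_0{\cal A}_R$ for generic $R$. By Lemma \ref{lem:avg} and (i), $F_1\in\CC[R_0,T_0]$. Thus $F-F_1$ is a first integral of lower weight, and we conclude by induction.

{\em The general case.} The field $X$ raises weight by at most $N/2$. By (\ref{wt}), $\Lambda$ is therefore a sum of monomials in the $b_k$ and $R_j$, with integer weights $e$ satisfying $0\leq e\leq N/2$. For $\zeta^K=1$, consider the automorphism of $\M$ given by
\[
\gamma_\zeta:(A,B,C)\mapsto\left(A(\la/\zeta),\;\zeta^nB(\la/\zeta),\;\zeta^{n+N}C(\la/\zeta)\right).
\]
It multiplies such a monomial by $\zeta^e$, and (\ref{X0Y}) shows that $X\gamma_\zeta^*=\zeta^n\gamma_\zeta^*X$. Hence $\tilde F=\prod_\zeta\gamma_\zeta^*F$ satisfies
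\[
X\tilde F=\Big(\sum_\zeta\zeta^n\gamma_\zeta^*\Lambda\Big)\tilde F=0,
\]
because $0<n+e<K$. By the previous case, $\tilde F\in\CC[R_0,T_0]$, and so $F\in\CC[R_0,T_0]$ by (ii).

Finally, the coprime numerator and denominator of a rational first integral each satisfy an equation $XF=\Lambda F$. The coefficients of the monic minimal polynomial of an algebraic first integral are rational first integrals.
\end{proof}

\begin{cor}\label{cor:min}
(a) Suppose that an algebraic change of dependent variables, which may involve $z$, takes (\ref{red}) to a canonical Hamiltonian system with $k$ degrees of freedom and $K-2k$ constant parameters. Then $k\geq g$, and this bound is attained.

(b) The flow preserves $\pi_\rho$ if and only if $N\leq2$ and $\rho$ is a multiple of $\la$.
\end{cor}

\begin{proof}
(a) The parameters are independent algebraic first integrals, so $K-2k\leq K-2g$ by Theorem \ref{thm:int}. Equality holds in Theorem \ref{thm:inv}.

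(b) Suppose that $\pi_\rho$ is preserved, and let $\ell=\sum\ell_jR_j$ be a $\rho$-Casimir. Then $X\ell=\ep\sum\ell_j\phi_j$ is a Casimir of $\pi_\rho$. By (\ref{ladder}) it is annihilated by $X_0$, so it is constant on a generic level set of $R$. Since $\phi_{n+N}=N$, Lemma \ref{lem:avg} puts $d\ell$ in the span of $dR_0$, $dT_0$ and $dR_{n+N}$.

The $\rho$-Casimirs form a space of dimension $N+1$, so $N\leq2$ and they fill this span. They are then spanned by $R_0,R_{n+1},\dots,R_{n+N}$, which forces $\rho$ to be a multiple of $\la$. The converse is Remark \ref{rem:N<3}.
\end{proof}

\subsection{Movable Branch Points}

Branching is familiar for stationary flows on strata of Jacobians \cite{AbF}. The standard method of dominant balances \cite{KF} shows that it persists here, in spite of the Lax pair (\ref{Lax}).

\begin{prop}\label{prop:branch}
If $N\geq3$, then for every $z_0$ there is a solution of (\ref{red}) which is branched at $z_0$, with
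\[
w_{N-1}\sim-2\,\big(N(z-z_0)\big)^{-2/N}.
\]
\end{prop}

\begin{proof}
With $q=(N(z-z_0))^{-2/N}$, direct substitution shows that
\be\label{balance}
B=\la^{n-1}(\la-q),\qquad A=-q^{1+N/2}\la^{n-1},\qquad R=\la^K
\ee
is an integral curve of $X_0$.

Let $\xi_k$ be the global coordinates other than $R_{n+N}$, with weights $d_k$. Put $z=z_0+v^N$ and $\xi_k=v^{-2d_k}\hat\xi_k$. Since $z$ has weight $n$, the equations of $X$ become
\[
v\,\frac{d\hat\xi_k}{dv}=2d_k\hat\xi_k+N\,(X_0\xi_k)(\hat\xi,v^{2n}z)+N\ep\,v^K\,(Y\xi_k)(\hat\xi,v^{2n}z).
\]
With $\log v$ as time, and $\dot v=v$, this is an autonomous polynomial system. The curve (\ref{balance}) gives an equilibrium $(\hat\xi^*,0)$. The covector $dv$ is a left eigenvector of the linearisation, with eigenvalue $1$, so the unstable manifold contains points with $v>0$. Hence there is a solution with $\hat\xi\to\hat\xi^*$ as $v\to0^+$.

By continuous dependence upon initial data, applied to the flow in imaginary time, the same limit holds whenever $\arg v$ remains bounded. Now $w_{N-1}=2b_1-R_{K-1}$, where $R_{K-1}$ is either $0$ or $N\ep z$. This gives the stated behaviour. A circuit around $z_0$ multiplies the leading term by $e^{-4\pi i/N}\neq1$.
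\end{proof}

\section{The Case $n=2$}\label{sec:n=2}

To compare with \cite{F24}, we put
\[
B=\la^2+\tfrac12Q_1\la-\tfrac1{16}Q_2^2,\qquad A=-\tfrac14P_1\la+\tfrac1{16}Q_2P_2,\qquad\beta=-128R_0 .
\]
Then $Q_1=w_{N-1}$ and $P_i=Q_{iz}$, and (\ref{ABR}) shows that the $(Q_i,P_i)$ are canonical for $\frac18\pi_1$. Reducing $R-A^2$ modulo $B$ gives, for every $N$,
\begin{subequations}\label{R21}
\begin{align}
8R_2&=\tfrac12(P_1^2+P_2^2)+\frac\beta{Q_2^2}-8\sum_{j=3}^KR_jV_{j-2},\\
-32R_1&=P_2(Q_2P_1-Q_1P_2)-\frac{2\beta Q_1}{Q_2^2}+2Q_2^2\sum_{j=3}^KR_jV_{j-3},
\end{align}
\end{subequations}
where $V_0=1$, $V_1=-\frac12Q_1$ and $V_d=-\frac12Q_1V_{d-1}+\frac1{16}Q_2^2V_{d-2}$.

\subsection{The KdV and Dispersive Water Wave Cases ($N=1,2$)}

The normalisations of \cite{F24} correspond to $\ep=-\frac1{40}$ for $N=1$, and to $\ep=-\frac1{48}$ for $N=2$, with the parameter $\alpha=-8T_0=-4R_3$. For $N=1$ we have $H=R_2$, and
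\[
8H=\tfrac12(P_1^2+P_2^2)+\tfrac12Q_1(2Q_1^2+Q_2^2)+\frac\beta{Q_2^2}-\frac z{10}\,Q_1 .
\]
For $N=2$ we have $H=R_2-\frac14R_4^2$, and
\begin{multline*}
8H=\tfrac12(P_1^2+P_2^2)-\alpha Q_1+\frac\beta{Q_2^2}-\tfrac1{32}(16Q_1^4+12Q_1^2Q_2^2+Q_2^4)\\
+\frac z{48}(4Q_1^2+Q_2^2)-\frac{z^2}{288}.
\end{multline*}
These are the Hamiltonians $h^{(Q)}$ of \cite{F24}, and $-32R_1$ is the commuting function $f^{(Q)}$. The Poisson matrices given there are
\[
\PP_0^{(Q)}=-\tfrac1{32}\pi_0,\qquad \PP_1^{(Q)}=\tfrac18\pi_1,\qquad \PP_2^{(Q)}=-\tfrac12\pi_2\quad(N=2).
\]
By Corollary \ref{cor:min}(b), only $\PP_1^{(Q)}$ is preserved by the flow.

\subsection{The Three Component Case ($N=3$)}

Here $R_5=3\ep z$, and $YR_4=V_1$, $YR_3=R_5-V_2$. On $\M_0$ we use the coordinates $(Q_i,P_i,\beta,r_3,r_4)$, where $r_3,r_4$ are the restrictions of $R_3,R_4$. Then
\[
h_4=r_4-\tfrac12\ep zQ_1,\qquad h_3=r_3-\tfrac1{16}\ep z\,(4Q_1^2+Q_2^2)+\tfrac32\ep^2z^2,\qquad h_0=-\tfrac1{128}\beta .
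\]
The functions $h_2$ and $h_1$ are obtained by putting $R_3=h_3$ and $R_4=h_4$ in (\ref{R21}). Theorem \ref{thm:multi} gives the four representations
\[
\eta_z=\PP_0\nabla h_1=\PP_1\nabla h_2=\PP_2\nabla h_3=\PP_3\nabla h_4 .
\]

For the invariant bracket, we have
\[
T_{1/2}=\tfrac12R_4,\qquad T_{-1/2}=\tfrac12R_3-\tfrac18R_5^2,\qquad H=R_2-\tfrac12R_4R_5 .
\]
With $Q_3=T_{1/2}$ and $P_3=-32\,T_{-1/2}/\ep$, the three pairs $(Q_i,P_i)$ are canonical for $\frac18\Pi$. The Hamiltonian is
\begin{multline}\label{hN3}
8H=\tfrac12(P_1^2+P_2^2)-\frac\ep4\,Q_1P_3+\frac\beta{Q_2^2}+\tfrac1{64}Q_1\left(16Q_1^4+16Q_1^2Q_2^2+3Q_2^4\right)\\
-Q_3(4Q_1^2+Q_2^2)+\tfrac32\ep z\left(Q_1(2Q_1^2+Q_2^2)-16Q_3\right)+9\ep^2z^2Q_1 .
\end{multline}
The coefficients of $Q_1$ and of $4Q_1^2+Q_2^2$ are constants in the stationary case. They now evolve according to
\[
Q_{3z}=-\frac\ep4\,Q_1,\qquad P_{3z}=4Q_1^2+Q_2^2+24\ep z .
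\]
By Theorem \ref{thm:int}, $\beta$ is the only independent algebraic first integral, so this system cannot be written algebraically with two degrees of freedom.

\section{Conclusions}

We have shown that the scaling reduction of any cKdV flow inherits all $N+1$ brackets of the stationary flow, through the polynomial map $\Phi_z$. For $N\leq2$ this map only shifts a parameter, which explains why the formulae of \cite{F24} have the same shape as the stationary ones. For $N\geq3$, all but one or two of the stationary parameters become dynamical. They pair off under the bracket $\Pi$, and the number of degrees of freedom rises from $n$ to the genus of the spectral curve.

Two questions are left open. Corollary \ref{cor:min}(b) only concerns the family $\pi_\rho$, and we have not shown that $\Pi$ is the only invariant polynomial bracket on the spaces $\M_z$, up to multiplication by first integrals. We have also not considered the discrete map which is given in \cite{F24} for $N=1$, and it would be interesting to know whether it has an analogue for $N\geq3$.

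\end{document}
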